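\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\i}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\cK}{\mathcal K}
\newcommand{\BMS}{\mathrm{BMS}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\Haar}{\mathrm{Haar}}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

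\begin{document}

\title[A short proof of Haar local mixing]{A short proof of Haar local mixing for transverse subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edwards, Lee and Oh proved that local mixing of the partial Weyl chamber action of a torsion-free Zariski dense $\theta$-transverse subgroup passes from a Bowen-Margulis-Sullivan (BMS) measure to Haar measure.
We give a short, self-contained proof.
Up to an exponential factor and a small error, a Haar correlation is the BMS correlation of two new test functions, obtained by moving mass along stable and unstable leaves.
The argument needs neither equidistribution of horospheres nor smoothing.
Under linear $\theta$-regularity, it transfers polynomial error estimates with no loss in the exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a quotient of infinite volume, correlations of compactly supported functions often tend to zero, and local mixing identifies their leading term.
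It is usually proved first for a Bowen-Margulis-Sullivan (BMS) measure, whereas many applications concern Haar measure.

Roblin \cite{Ro} showed how to pass from one to the other in rank one.
His method was developed in \cite{OS,OW} and carried to higher rank by Edwards-Lee-Oh \cite{ELO}.
The same authors recently obtained the transfer for partial Weyl chamber actions of transverse subgroups \cite{ELO2}.
They first prove equidistribution of translated horospheres for Patterson-Sullivan measures, deduce it for Lebesgue measure by a sum over transversal intersections, and then integrate.
Here we prove their theorem by comparing the two correlations directly.

\subsection*{The partial Weyl chamber action}

We use the setting of \cite{ELO2}.
Let $G$ be a connected semisimple real algebraic group, with Cartan decomposition $G=K\exp(\fa^+)K$, simple roots $\Pi$ and opposition involution $\i$.
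A nonempty subset $\theta\subset\Pi$ determines
$$
 \fa_\theta=\bigcap_{\alpha\in\Pi\smallsetminus\theta}\ker\alpha,\qquad \fa_\theta^+=\fa_\theta\cap\fa^+,\qquad A_\theta=\exp\fa_\theta,
$$
and a standard parabolic subgroup with Langlands decomposition $P_\theta=M_\theta A_\theta N_\theta^-$.
For $H\in\fa_\theta$, put $a_H=\exp H$ and $2\rho_\theta(H)=\tr(\ad H|_{\fn_\theta^-})$, where $\fn_\theta^-$ is the Lie algebra of $N_\theta^-$.
Our standing assumption is that
$$
 \text{$\Gamma<G$ is a torsion-free Zariski dense $\theta$-transverse subgroup.}
$$

Let $\tM\subset G/M_\theta$ be the domain of discontinuity due to Delarue-Monclair-Sanders \cite{DMS1,DMS2} and, for transverse subgroups, to Guedes Bonthonneau-Lefeuvre-Weich \cite{BLW}; see \eqref{eq.domain}.
The group $A_\theta$ acts on the right on the manifold $\M=\Gamma\backslash\tM$.

Fix $\psi\in\fa_\theta^*$ and Patterson-Sullivan measures $\nu_\psi$ on $G/P_\theta$ and $\nu_{\psi\circ\i}$ on $G/P_{\i\theta}$, with linear forms $\psi$ and $\psi\circ\i$.
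They define the BMS measure $m^{\BMS}$ and the Burger-Roblin measures $m^{\BR}$ and $m^{\BR_*}$ on $\M$.
These measures and the Haar measure $m^{\Haar}$ are given in \eqref{eq.four}.
For each of them, write
$$
 \Cor^{\bullet}_H(f_1,f_2)=\int_{\M}f_1(xa_H)f_2(x)\,dm^{\bullet}(x).
$$

\subsection*{From BMS to Haar local mixing}

Fix a nonzero $u\in\fa_\theta^+$, a function $\Psi:(0,\infty)\to(0,\infty)$ and a bounded Borel function $J:\ker\psi\to(0,\infty)$.
The measure $m^{\BMS}$ satisfies \emph{local mixing with the pair $(\Psi,J)$} if
\begin{equation}\label{eq.bms}
 \lim_{t\to\infty}\Psi(t)\Cor^{\BMS}_{tu+\sqrt t\,v}(f_1,f_2)=J(v)\,m^{\BMS}(f_1)\,m^{\BMS}(f_2)
\end{equation}
for all $v\in\ker\psi$ and $f_1,f_2\in C_c(\M)$.
The following is \cite[Theorem 1.1]{ELO2}.
There $\psi$ is also taken to be proper and tangent to the growth indicator at $u$, which we will not need.

\begin{theorem}[Edwards-Lee-Oh]\label{thm.main}
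If $m^{\BMS}$ satisfies local mixing with the pair $(\Psi,J)$, then for all $v\in\ker\psi$ and $f_1,f_2\in C_c(\M)$,
$$
 \lim_{t\to\infty}\Psi(t)e^{(2\rho_\theta-\psi)(tu+\sqrt t\,v)}\Cor^{\Haar}_{tu+\sqrt t\,v}(f_1,f_2)=J(v)\,m^{\BR}(f_1)\,m^{\BR_*}(f_2).
$$
\end{theorem}

It follows at once from an inequality that holds without any mixing hypothesis.
For a compact $\cK\subset\M$, let $C_c(\cK)$ be the space of continuous functions on $\M$ supported in $\cK$.

\begin{theorem}[Comparison of correlations]\label{thm.comp}
For every compact $\cK\subset\M$, there exist $R>0$, a nonnegative $\chi\in C_c^\infty(\M)$, and linear maps $S,T:C_c(\cK)\to C_c(\supp\chi)$, bounded in every $C^k$-norm, such that the following hold for $f_1,f_2\in C_c(\cK)$.
\begin{enumerate}
\item $m^{\BMS}(Sf_1)=m^{\BR}(f_1)$ and $m^{\BMS}(Tf_2)=m^{\BR_*}(f_2)$.
\item For all $H\in\fa_\theta$ with $\rho_\theta(H)\geq R$,
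$$
 \Bigl|e^{(2\rho_\theta-\psi)(H)}\Cor^{\Haar}_H(f_1,f_2)-\Cor^{\BMS}_H(Sf_1,Tf_2)\Bigr|\leq\epsilon_H\Cor^{\BMS}_H(\chi,\chi),
$$
where $\epsilon_H=\epsilon_H(f_1,f_2)\to0$ as $\rho_\theta(H)\to+\infty$.
\end{enumerate}
\end{theorem}

\subsection*{Polynomial error estimates}

Let $\mu$ be the Cartan projection and $\mu_\theta$ its $\fa_\theta$-component.
The group $\Gamma$ is \emph{linearly $\theta$-regular} if, for some $C>1$,
\begin{equation}\label{eq.lin}
 \min_{\alpha\in\theta}\alpha(\mu(\gamma))\geq C^{-1}\|\mu_\theta(\gamma)\|-C\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
In this case $\epsilon_H$ decays exponentially, and we obtain the following.

\begin{theorem}[Transfer of error terms]\label{thm.rate}
Let $\Gamma$ be linearly $\theta$-regular, $d>0$ and $k\geq1$.
Suppose that, for every compact $\cK\subset\M$ and $v\in\ker\psi$, the limit \eqref{eq.bms} holds with error
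$$
 O_{\cK,v}\bigl(t^{-d}\|f_1\|_{C^k}\|f_2\|_{C^k}\bigr)
$$
uniformly for smooth $f_1,f_2\in C_c(\cK)$.
Then the limit in Theorem \ref{thm.main} holds with an error of the same form, with the same $d$ and $k$.
\end{theorem}

This sharpens \cite[Theorem 1.3]{ELO2}, whose proof gives the smaller exponent $d/\bigl((2k+\dim A_\theta+1)(k+\dim N_\theta^-+1)\bigr)$.

\subsection*{Proof strategy and organization}

For large $H$, the function $x\mapsto f_1(xa_H)$ is almost constant on bounded pieces of stable leaves.
Its integral against a compactly supported measure therefore changes little when mass is moved within these leaves.
Haar measure and $m^{\BR}$ differ only along stable leaves, so we can replace $f_2\,dm^{\Haar}$ by a measure $Tf_2\,dm^{\BR}$ that gives each leaf the same mass.
Likewise, $m^{\BR}$ and $m^{\BMS}$ differ only along unstable leaves.
The same step with time reversed replaces $f_1\,dm^{\BR}$ by $Sf_1\,dm^{\BMS}$, and the reversal produces the factor $e^{(2\rho_\theta-\psi)(H)}$.

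Near constancy along stable leaves is the principle behind Hopf's argument \cite{Hopf}.
Functions with prescribed leaf integrals already occur in Roblin's method, and $Tf$ is a variant of the auxiliary function $F$ in the proof of \cite[Proposition 7.1]{ELO2}.
What is new here is their use on both arguments of the correlation itself, which removes the intermediate equidistribution statements.

Since $M_\theta$ may be noncompact, the contraction of stable leaves needs proof.
Our Lemma \ref{lem.contract} takes the place of \cite[Lemma 3.2]{ELO2} and \cite[Lemma 7.10]{BLW}.
We prove it on the flag varieties, where no element of $M_\theta$ has to be estimated.
The only outside inputs are the structure theory of $G$ and the standard facts on limit sets and the Iwasawa cocycle stated in Section \ref{sec.prelim}.

Section \ref{sec.domain} treats the domain and the contraction lemma.
Section \ref{sec.leaf} constructs $T$, and Section \ref{sec.haar} proves the three theorems.

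\section{Transverse subgroups and conformal measures}\label{sec.prelim}

We refer to \cite{Knapp} for the structure theory.
Fix a Weyl-invariant Euclidean norm on $\fa$.
Let $w_0\in K$ represent the longest Weyl element, so that $\i=-\Ad(w_0)|_{\fa}$.
For a nonempty $\tau\subset\Pi$, let $p_\tau:\fa\to\fa_\tau$ be the orthogonal projection, and set
$$
 \mu_\tau=p_\tau\circ\mu,\qquad \gap_\tau(g)=\min_{\alpha\in\tau}\alpha(\mu(g)).
$$
The algebra $\fn_\tau^-$ is the sum of the root spaces of those positive roots that do not vanish on $\fa_\tau$.
Let $\fn_\tau^+$ be the sum of the opposite root spaces.
Every root occurring in $\fn_\tau^-$ is at least $\gap_\tau(g)$ at $\mu(g)$.
Also $\ker p_\tau$ lies in the derived algebra of the Levi subalgebra, so it acts on $\fn_\tau^-$ with trace zero.
Hence
\begin{equation}\label{eq.rho}
 2\rho_\tau(\mu_\tau(g))=\tr\bigl(\ad\mu(g)|_{\fn_\tau^-}\bigr)\geq\gap_\tau(g)\geq0.
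\end{equation}

Give $\F_\tau=G/P_\tau$ a $K$-invariant Riemannian metric.
Flags $\xi\in\F_\tau$ and $\eta\in\F_{\i\tau}$ are in \emph{general position}, written $\xi\pitchfork\eta$ or $\eta\pitchfork\xi$, if $(\xi,\eta)$ lies in the open orbit $\F_\tau^{(2)}=G\cdot(P_\tau,w_0P_{\i\tau})$.
By the Bruhat decomposition, $\{\xi:\xi\pitchfork w_0P_{\i\tau}\}$ is Zariski open, and $X\mapsto\exp(X)P_\tau$ maps $\fn_\tau^+$ diffeomorphically onto it.

The Iwasawa cocycle is defined by $\sigma_\tau(g,kP_\tau)=p_\tau(Y)$, where $k\in K$ and $gk\in K\exp(Y)N_\Pi^-$.
It is well defined and smooth, and $\sigma_\tau(gh,\xi)=\sigma_\tau(g,h\xi)+\sigma_\tau(h,\xi)$ \cite[Lemmas 6.1 and 6.2]{Quint}.

\subsection*{Transverse subgroups}
A discrete subgroup $\Gamma$ is \emph{$\theta$-regular} if $\gap_\theta(\gamma)\to\infty$ as $\gamma\to\infty$ in $\Gamma$.
Since $\mu(\gamma^{-1})=\i\mu(\gamma)$, it is then $\tau$-regular for each $\tau\in\{\theta,\i\theta,\theta\cup\i\theta\}$.
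The \emph{limit set} $\Lambda_\tau$ is the set of limits of sequences $k_nP_\tau$, where $\gamma_n=k_n\exp(\mu(\gamma_n))\ell_n\to\infty$ in $\Gamma$ and $k_n,\ell_n\in K$.
It is compact and $\Gamma$-invariant.
Put $\Lambda=\Lambda_{\theta\cup\i\theta}$, and denote the projections of $\zeta\in\Lambda$ to $\F_\theta$ and $\F_{\i\theta}$ by $\zeta_\theta$ and $\zeta_{\i\theta}$.
These projections map $\Lambda$ onto $\Lambda_\theta$ and $\Lambda_{\i\theta}$.

\begin{Def}
A $\theta$-regular subgroup is \emph{$\theta$-transverse} if distinct points $\zeta,\zeta'$ of $\Lambda$ are always in general position.
In particular, $\zeta_\theta\pitchfork\zeta'_{\i\theta}$.
\end{Def}

Both this condition and \eqref{eq.lin} are unchanged when $\theta$ is replaced by $\i\theta$.
The next lemma is the familiar north-south dynamics on flag varieties (compare \cite{Ben,Quint}).

\begin{lemma}\label{lem.ns}
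Let $\gamma_n\to\infty$ in $\Gamma$.
After passing to a subsequence, there is $\zeta\in\Lambda$ with the following property.
If $\tau\in\{\theta,\i\theta\}$ and $\xi_n,\xi_n'\in\F_\tau$ converge to flags in general position with $\zeta_{\i\tau}$, then
$$
 \sigma_\tau(\gamma_n,\xi_n)=\mu_\tau(\gamma_n)+O(1),\qquad \dist(\gamma_n\xi_n,\gamma_n\xi_n')=O\bigl(e^{-\gap_\tau(\gamma_n)}\bigr).
$$
\end{lemma}

\begin{proof}
Write $\gamma_n=k_nc_n\ell_n$ with $c_n=\exp\mu(\gamma_n)$ and $k_n,\ell_n\in K$, and assume that $\ell_n\to\ell$.
Since $\gamma_n^{-1}\in\ell_n^{-1}w_0\exp(\i\mu(\gamma_n))K$, the flag $\zeta=\ell^{-1}w_0P_{\theta\cup\i\theta}$ belongs to $\Lambda$.
The limit of $\ell_n\xi_n$ is in general position with $w_0P_{\i\tau}$.
So, for large $n$, we have $\xi_n=\ell_n^{-1}\exp(X_n)P_\tau$ with $X_n\in\fn_\tau^+$ bounded, and
$$
 \gamma_n\cdot\ell_n^{-1}\exp(X_n)=k_n\exp(Y_n)\cdot c_n,\qquad Y_n=\Ad(c_n)X_n=O\bigl(e^{-\gap_\tau(\gamma_n)}\bigr).
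$$
Applying $\sigma_\tau(\,\cdot\,,P_\tau)$ to both sides gives the first estimate.
The second holds because $\gamma_n\xi_n=k_n\exp(Y_n)P_\tau$, and likewise $\gamma_n\xi_n'$, lies within $O(e^{-\gap_\tau(\gamma_n)})$ of $k_nP_\tau$.
\end{proof}

\subsection*{Hopf coordinates and conformal measures}
For $x=gM_\theta$, put
$$
 x^+=gP_\theta,\quad x^-=gw_0P_{\i\theta},\quad b^+(x)=\sigma_\theta(g,P_\theta),\quad b^-(x)=\sigma_{\i\theta}(g,w_0P_{\i\theta}).
$$
The Hopf parametrization $x\mapsto(x^+,x^-,b^+(x))$ identifies the manifold $G/M_\theta$ with the open subset $\F_\theta^{(2)}\times\fa_\theta$ of $\F_\theta\times\F_{\i\theta}\times\fa_\theta$.
For $g\in G$ and $H\in\fa_\theta$, we have $(gxa_H)^\pm=gx^\pm$ and
\begin{equation}\label{eq.b}
\begin{aligned}
 b^+(gxa_H)&=b^+(x)+\sigma_\theta(g,x^+)+H,\\
 b^-(gxa_H)&=b^-(x)+\sigma_{\i\theta}(g,x^-)-\i H.
\end{aligned}
\end{equation}

\begin{Def}
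A Borel probability measure $\nu$ on $\F_\tau$ is \emph{conformal}, with linear form $\psi_\nu\in\fa_\tau^*$, if
$d\gamma_*\nu(\xi)=e^{-\psi_\nu(\sigma_\tau(\gamma^{-1},\xi))}\,d\nu(\xi)$ for all $\gamma\in\Gamma$.
It is a \emph{Patterson-Sullivan measure} if it is also supported on $\Lambda_\tau$.
\end{Def}

The $K$-invariant probability measure $m_\tau$ on $\F_\tau$ is conformal with linear form $2\rho_\tau$ \cite[Lemma 6.3]{Quint}.
Given conformal measures $\lambda$ on $\F_\theta$ and $\nu$ on $\F_{\i\theta}$, define a Radon measure on $G/M_\theta$ by
\begin{equation}\label{eq.m}
 d\tilde m_{\lambda,\nu}(x)=e^{\psi_\lambda(b^+(x))+\psi_\nu(b^-(x))}\,d\lambda(x^+)\,d\nu(x^-)\,db^+.
\end{equation}
Here $db^+$ is Lebesgue measure on $\fa_\theta$, and we give $\fa_{\i\theta}$ its image under $\i$.
By \eqref{eq.b}, the measure $\tilde m_{\lambda,\nu}$ is $\Gamma$-invariant, and its push-forward under $x\mapsto xa_H$ is $e^{(\psi_\nu\circ\i-\psi_\lambda)(H)}\tilde m_{\lambda,\nu}$.

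\section{The domain of discontinuity and stable leaves}\label{sec.domain}

The domain used in \cite[Section 3]{ELO2} is
\begin{equation}\label{eq.domain}
 \tM=\{x\in G/M_\theta:\text{for each }\zeta\in\Lambda,\ x^+\pitchfork\zeta_{\i\theta}\text{ or }x^-\pitchfork\zeta_\theta\}.
\end{equation}
The following properties are known \cite{DMS1,DMS2,BLW}, and are quickly checked.

\begin{lemma}\label{lem.domain}
The set $\tM$ is open and invariant under $\Gamma$ and $A_\theta$.
It contains every $x$ with $x^-\in\Lambda_{\i\theta}$, and $\Gamma$ acts properly on it.
\end{lemma}

\begin{proof}
Invariance is clear, and $\tM$ is open because $\Lambda$ is compact.
Suppose that $x^-=\zeta'_{\i\theta}$ with $\zeta'\in\Lambda$.
Then $x^+\pitchfork\zeta'_{\i\theta}$, and $x^-\pitchfork\zeta_\theta$ for every other $\zeta\in\Lambda$, so $x\in\tM$.

If the action is not proper, there are $\gamma_n\to\infty$ and $x_n\to x\in\tM$ such that $\gamma_nx_n$ converges.
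By \eqref{eq.b}, both $\sigma_\theta(\gamma_n,x_n^+)$ and $\sigma_{\i\theta}(\gamma_n,x_n^-)$ are bounded.
By \eqref{eq.domain}, Lemma \ref{lem.ns} applies to one of them.
Thus $\mu_\theta(\gamma_n)$ or $\mu_{\i\theta}(\gamma_n)$ is bounded along a subsequence, which contradicts \eqref{eq.rho} and regularity.
\end{proof}

As $\Gamma$ is torsion-free, $\M=\Gamma\backslash\tM$ is a manifold.
Fix a Riemannian metric on it, and write $[x]$ for the image of $x\in\tM$.
We regard functions on $\M$ as $\Gamma$-invariant functions on $\tM$.
Let $m_{\lambda,\nu}$ be the measure on $\M$ induced by \eqref{eq.m}, and $\Cor_H^{\lambda,\nu}$ its correlation.
The four measures of the introduction are
\begin{equation}\label{eq.four}
\begin{aligned}
 m^{\BMS}&=m_{\nu_\psi,\nu_{\psi\circ\i}},&\qquad m^{\BR}&=m_{m_\theta,\nu_{\psi\circ\i}},\\
 m^{\BR_*}&=m_{\nu_\psi,m_{\i\theta}},& m^{\Haar}&=m_{m_\theta,m_{\i\theta}}.
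\end{aligned}
\end{equation}

\subsection*{Time reversal}
The diffeomorphism $gM_\theta\mapsto gw_0M_{\i\theta}$ from $G/M_\theta$ to $G/M_{\i\theta}$ commutes with $G$ and exchanges $(x^+,b^+)$ with $(x^-,b^-)$.
It turns the action of $a_{-H}$ into that of $a_{\i H}$.
It therefore carries $\tM$ onto the domain for $\i\theta$, and $\tilde m_{\lambda,\nu}$ to $\tilde m_{\nu,\lambda}$.
We use it to identify the two quotients.
The substitution $y=xa_H$ now gives
\begin{equation}\label{eq.flip}
\begin{aligned}
 e^{(\psi_\lambda-\psi_\nu\circ\i)(H)}\Cor_H^{\lambda,\nu}(f,h)&=\int_{\M}h(ya_{-H})f(y)\,dm_{\lambda,\nu}(y)\\
 &=\Cor_{\i H}^{\nu,\lambda}(h,f).
\end{aligned}
\end{equation}
Note also that $\rho_{\i\theta}(\i H)=\rho_\theta(H)$ and $\|\i H\|=\|H\|$.

\subsection*{Contraction of stable leaves}
The \emph{stable leaves} are the fibers of
$$
 \pi:G/M_\theta\to\F_\theta\times\fa_\theta,\qquad \pi(x)=(x^+,b^+(x)).
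$$
By \eqref{eq.b}, they are permuted by $G$ and by $A_\theta$.
For a compact $Q\subset\tM$ and $H\in\fa_\theta$, set
$$
 \delta_Q(H)=\sup\bigl\{\dist([x]a_H,[x']a_H):x,x'\in Q,\ \pi(x)=\pi(x'),\ [x]a_H\in[Q]\bigr\},
$$
with $\sup\emptyset=0$.

\begin{lemma}[Contraction]\label{lem.contract}
As $\rho_\theta(H)\to+\infty$, we have $\delta_Q(H)\to0$.
If \eqref{eq.lin} holds, then $\delta_Q(H)=O_Q(e^{-\|H\|/C})$ in the same limit.
\end{lemma}

\begin{proof}
Let $\rho_\theta(H_n)\to+\infty$.
Take $x_n,x_n'\in Q$ with $\pi(x_n)=\pi(x_n')$, and $\gamma_n\in\Gamma$ with $y_n:=\gamma_nx_na_{H_n}\in Q$.
Put $y_n'=\gamma_nx_n'a_{H_n}$.
It is enough to prove the two assertions for $\dist([y_n],[y_n'])$ along a subsequence.
By \eqref{eq.b},
\begin{equation}\label{eq.ret}
 \sigma_\theta(\gamma_n,x_n^+)=-H_n+O(1),\qquad \sigma_{\i\theta}(\gamma_n,x_n^-)=\i H_n+O(1).
\end{equation}
In particular, $\gamma_n\to\infty$.
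Pass to a subsequence such that $x_n\to x$, $x_n'\to x'$ and Lemma \ref{lem.ns} holds for some $\zeta\in\Lambda$.

If $x^+\pitchfork\zeta_{\i\theta}$, then Lemma \ref{lem.ns} and \eqref{eq.ret} give $\mu_\theta(\gamma_n)=-H_n+O(1)$, contrary to \eqref{eq.rho}.
So $x^+=x'^+$ is not in general position with $\zeta_{\i\theta}$.
Since $x,x'\in\tM$, both $x^-$ and $x'^-$ must be in general position with $\zeta_\theta$.
Lemma \ref{lem.ns} with $\tau=\i\theta$ then gives
$$
 \dist(y_n^-,y_n'^-)=O\bigl(e^{-\gap_{\i\theta}(\gamma_n)}\bigr),\qquad \mu_{\i\theta}(\gamma_n)=\i H_n+O(1).
$$
The other two Hopf coordinates of $y_n$ and $y_n'$ agree, and $y_n$ stays in a compact subset of the open set $\tM$.
Hence $\dist([y_n],[y_n'])=O(e^{-\gap_{\i\theta}(\gamma_n)})$, which tends to zero by regularity.
Under \eqref{eq.lin}, we have $\gap_{\i\theta}(\gamma_n)\geq C^{-1}\|H_n\|-O(1)$.
\end{proof}

\section{Moving mass along stable leaves}\label{sec.leaf}

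A conformal measure $\nu$ on $\F_{\i\theta}$ induces the measure $d\nu_z(x)=e^{\psi_\nu(b^-(x))}\,d\nu(x^-)$ on each leaf $\pi^{-1}(z)$.
For $\varphi\in C_c(\tM)$, set
$$
 I_\nu\varphi(z)=\int_{\pi^{-1}(z)}\varphi\,d\nu_z,\qquad \Sigma\varphi([x])=\sum_{\gamma\in\Gamma}\varphi(\gamma x).
$$
Extended by zero, $\varphi\,e^{\psi_\nu\circ b^-}$ is a compactly supported function on $\F_\theta\times\F_{\i\theta}\times\fa_\theta$, and $I_\nu\varphi$ is its $\nu$-integral in the middle variable.
Thus, on functions supported in a fixed compact set, $I_\nu$ is bounded in every $C^k$-norm.
The same is true of $\Sigma$, by properness.
For $h\in C(\M)$ and a conformal measure $\lambda$ on $\F_\theta$, unfolding and \eqref{eq.m} give
\begin{equation}\label{eq.fubini}
 m_{\lambda,\nu}(h\,\Sigma\varphi)=\int_{\F_\theta\times\fa_\theta}I_\nu(h\varphi)\,d\hat\lambda,\qquad d\hat\lambda(\xi,b):=e^{\psi_\lambda(b)}\,d\lambda(\xi)\,db.
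\end{equation}
The measure $\hat\lambda$ does not depend on $\nu$.

\begin{lemma}\label{lem.kappa}
Let $\nu$ be a Patterson-Sullivan measure on $\F_{\i\theta}$, and let $Z\subset\F_\theta\times\fa_\theta$ be compact.
There is a nonnegative $\kappa\in C_c^\infty(\tM)$ with $I_\nu\kappa=1$ on $Z$.
\end{lemma}

\begin{proof}
Let $z=(\xi,b)\in Z$ and $\eta\in\supp\nu$.
The set $\{g\in G:\xi\pitchfork g\eta\}$ is nonempty and Zariski open, so it contains some $\gamma\in\Gamma$.
By conformality, $\gamma\eta\in\supp\nu\subset\Lambda_{\i\theta}$.
The point $(\xi,\gamma\eta,b)$ lies in $\tM$ by Lemma \ref{lem.domain}, and a bump function at this point has positive leaf integrals near $z$.
A finite sum of such functions gives a nonnegative $\kappa_0\in C_c^\infty(\tM)$ with $I_\nu\kappa_0>0$ on $Z$.
Take $\kappa=(q\circ\pi)\kappa_0$, where $q\geq0$ is smooth and equals $1/I_\nu\kappa_0$ on $Z$.
\end{proof}

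For $h\in C_c(\M)$, let $\omega(h,\delta)=\sup\{|h(y)-h(y')|:\dist(y,y')\leq\delta\}$ be its modulus of continuity.

\begin{proposition}\label{prop.move}
Let $\nu$ be a Patterson-Sullivan measure and $\nu'$ a conformal measure on $\F_{\i\theta}$, and let $\cK\subset\M$ be compact.
There exist a compact $Q\subset\tM$, a nonnegative $\chi\in C_c^\infty(\M)$ with $\chi\geq1$ on $\cK$, and a linear map $T:C_c(\cK)\to C_c(\M)$, such that the following hold for all $f,h\in C_c(\cK)$ and every conformal measure $\lambda$ on $\F_\theta$.
\begin{enumerate}
\item $|Tf|\leq\|f\|_\infty\chi$, and $T$ is bounded in every $C^k$-norm.
\item $m_{\lambda,\nu}(Tf)=m_{\lambda,\nu'}(f)$.
\item If $\rho_\theta(H)$ is sufficiently large, independently of $f$ and $h$, then
$$
 \bigl|\Cor_H^{\lambda,\nu'}(h,f)-\Cor_H^{\lambda,\nu}(h,Tf)\bigr|\leq\omega(h,\delta_Q(H))\,\|f\|_\infty\Cor_H^{\lambda,\nu}(\chi,\chi).
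$$
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a nonnegative $\phi\in C_c^\infty(\tM)$ with $\Sigma\phi=1$ on $\cK$, so that $f=\Sigma(\phi f)$.
Let $\kappa$ be given by Lemma \ref{lem.kappa} for $Z=\pi(\supp\phi)$, and define
$$
 F=\kappa\cdot\bigl(I_{\nu'}(\phi f)\circ\pi\bigr),\qquad Tf=\Sigma F.
$$
Put $Q=\supp\phi\cup\supp\kappa$ and $B=\max I_{\nu'}\phi$.
Choose $r>0$ and $\chi\in C_c^\infty(\M)$ such that $\chi\geq B\,\Sigma\kappa$ everywhere and $\chi\geq1$ on the $r$-neighborhood of $\cK$.
Then (1) holds.
Since $I_{\nu'}(\phi f)$ vanishes outside $Z$, we have $I_\nu F=I_{\nu'}(\phi f)$, and (2) follows from \eqref{eq.fubini}.

For (3), write $h_H(x)=h(xa_H)$ and $\chi_H(x)=\chi(xa_H)$.
By Lemma \ref{lem.contract}, we may assume that $\delta_Q(H)<r$.
If $x,x'\in Q$ lie on the same leaf, then
\begin{equation}\label{eq.osc}
 |h_H(x)-h_H(x')|\leq\omega(h,\delta_Q(H))\,\chi_H(x').
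\end{equation}
Indeed, the left side vanishes unless one of $[x]a_H$ and $[x']a_H$ lies in $\cK\subset[Q]$.
In that case the two points are within $\delta_Q(H)$ of each other, and $\chi_H(x')\geq1$.

For $z\in Z$, we have $\int\kappa\,d\nu_z=1$, and therefore
$$
 I_{\nu'}(h_H\phi f)(z)-I_\nu(h_HF)(z)=\iint\bigl(h_H(x)-h_H(x')\bigr)(\phi f)(x)\,\kappa(x')\,d\nu'_z(x)\,d\nu_z(x').
$$
For $z\notin Z$, both terms on the left vanish.
So \eqref{eq.osc} gives
$$
 \bigl|I_{\nu'}(h_H\phi f)-I_\nu(h_HF)\bigr|\leq\omega(h,\delta_Q(H))\,\|f\|_\infty\,I_\nu(\chi_HB\kappa).
$$
Integrating against $\hat\lambda$, and using \eqref{eq.fubini} and $B\,\Sigma\kappa\leq\chi$, proves (3).
\end{proof}

\section{Haar local mixing}\label{sec.haar}

\begin{proof}[Proof of Theorem \ref{thm.comp}]
Throughout, $\rho_\theta(H)$ is large in terms of $\cK$.
Apply Proposition \ref{prop.move} to $\cK$ with $(\nu',\nu)=(m_{\i\theta},\nu_{\psi\circ\i})$, and call the resulting objects $Q_0$, $\chi_0$ and $T$.
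Part (2) with $\lambda=\nu_\psi$ gives $m^{\BMS}(Tf_2)=m^{\BR_*}(f_2)$.
Part (3) with $\lambda=m_\theta$ gives
\begin{equation}\label{eq.step1}
 \bigl|\Cor_H^{\Haar}(f_1,f_2)-\Cor_H^{\BR}(f_1,Tf_2)\bigr|\leq\omega(f_1,\delta_{Q_0}(H))\,\|f_2\|_\infty\Cor_H^{\BR}(\chi_0,\chi_0).
\end{equation}

Next apply the proposition with $\i\theta$ in place of $\theta$, to the compact set $\cK_0=\supp\chi_0\supset\cK$ and the measures $(\nu',\nu)=(m_\theta,\nu_\psi)$.
Call the resulting objects $Q_1$, $\chi$ and $S$, and take $\lambda=\nu_{\psi\circ\i}$.
Part (2) gives $m^{\BMS}(Sf_1)=m^{\BR}(f_1)$.
By \eqref{eq.flip}, part (3) at $\i H$ says that, for $f,h\in C_c(\cK_0)$,
\begin{multline}\label{eq.step2}
 \bigl|e^{(2\rho_\theta-\psi)(H)}\Cor_H^{\BR}(f,h)-\Cor_H^{\BMS}(Sf,h)\bigr|\\
 \leq\omega(h,\delta_{Q_1}(\i H))\,\|f\|_\infty\Cor_H^{\BMS}(\chi,\chi).
\end{multline}
Both $\chi_0$ and $|S\chi_0|$ are at most $\|\chi_0\|_\infty\chi$, so the case $f=h=\chi_0$ gives
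$$
 e^{(2\rho_\theta-\psi)(H)}\Cor_H^{\BR}(\chi_0,\chi_0)\leq2\|\chi_0\|_\infty^2\Cor_H^{\BMS}(\chi,\chi).
$$
Multiply \eqref{eq.step1} by $e^{(2\rho_\theta-\psi)(H)}$ and add \eqref{eq.step2} with $(f,h)=(f_1,Tf_2)$.
This proves the required inequality with
\begin{equation}\label{eq.eps}
 \epsilon_H=2\|\chi_0\|_\infty^2\|f_2\|_\infty\,\omega(f_1,\delta_{Q_0}(H))+\|f_1\|_\infty\,\omega(Tf_2,\delta_{Q_1}(\i H)).
\end{equation}
By Lemma \ref{lem.contract} and uniform continuity, $\epsilon_H\to0$ as $\rho_\theta(H)\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $H=tu+\sqrt t\,v$.
Since $\rho_\theta(u)>0$, we have $\rho_\theta(H)\to+\infty$ as $t\to\infty$.
Apply Theorem \ref{thm.comp} with $\cK=\supp f_1\cup\supp f_2$ and multiply its inequality by $\Psi(t)$.
By \eqref{eq.bms}, $\Psi(t)\Cor_H^{\BMS}(\chi,\chi)$ converges, so the right side tends to zero.
By \eqref{eq.bms} again, $\Psi(t)\Cor_H^{\BMS}(Sf_1,Tf_2)$ tends to
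$$
 J(v)\,m^{\BMS}(Sf_1)\,m^{\BMS}(Tf_2)=J(v)\,m^{\BR}(f_1)\,m^{\BR_*}(f_2).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rate}]
For $C^1$ functions $h$ supported in a fixed compact set, $\omega(h,\delta)\ll\delta\|h\|_{C^1}$.
Hence \eqref{eq.eps} and Lemma \ref{lem.contract} give
\begin{equation}\label{eq.exp}
 \epsilon_H\ll_{\cK}e^{-\|H\|/C}\|f_1\|_{C^1}\|f_2\|_{C^1}.
\end{equation}
For $H=tu+\sqrt t\,v$, the error term in the preceding proof is therefore exponentially small in $t$.
The functions $Sf_1$ and $Tf_2$ are smooth and supported in $\supp\chi$, with $C^k$-norms $O_{\cK}(\|f_1\|_{C^k})$ and $O_{\cK}(\|f_2\|_{C^k})$.
Applying the hypothesis to them completes the proof.
\end{proof}

\begin{remark}
The estimates uniform in $v$ in \cite[Theorems 7.4(2) and 7.5(2)]{ELO2} follow in the same way.
The set of $H\in\fa_\theta^+$ with $\rho_\theta(H)\leq R$ is compact.
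On it, the left side of Theorem \ref{thm.comp}(2) is $O(\|f_1\|_\infty\|f_2\|_\infty)$, and we can enlarge $\chi$ so that $\Cor_H^{\BMS}(\chi,\chi)\geq1$.
Thus the comparison holds for all $H\in\fa_\theta^+$, with $\epsilon_H\ll_{\cK}\|f_1\|_\infty\|f_2\|_\infty$, and with \eqref{eq.exp} under linear $\theta$-regularity.
A bound on the normalized BMS correlations, uniform over $t\geq1$ and $v\in\ker\psi$ with $tu+\sqrt t\,v\in\fa_\theta^+$, therefore passes to Haar measure.
If \eqref{eq.lin} holds and $\psi(u)>0$, then $\|tu+\sqrt t\,v\|\gg t$ uniformly in $v$.
A BMS error $O(E(v)t^{-d})$ in the same range then gives a Haar error $O((E(v)+J(v))t^{-d})$, with the same $C^k$-norms.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ben} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997), 1--47.

\bibitem{DMS1} B. Delarue, D. Monclair and A. Sanders, \emph{Locally homogeneous Axiom A flows I: projective Anosov subgroups and exponential mixing}, Geom. Funct. Anal. 35 (2025); arXiv:2403.14257.

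\bibitem{DMS2} B. Delarue, D. Monclair and A. Sanders, \emph{Locally homogeneous Axiom A flows II: geometric structures for Anosov subgroups}, preprint, arXiv:2502.20195.

\bibitem{ELO} S. Edwards, M. Lee and H. Oh, \emph{Anosov groups: local mixing, counting and equidistribution}, Geom. Topol. 27 (2023), 513--573.

\bibitem{ELO2} S. Edwards, M. Lee and H. Oh, \emph{Haar local mixing for transverse subgroups}, preprint, arXiv:2611.20681.

\bibitem{BLW} Y. Guedes Bonthonneau, T. Lefeuvre and T. Weich, \emph{The spectrum of Anosov representations}, preprint, arXiv:2603.24519.

\bibitem{Hopf} E. Hopf, \emph{Statistik der geod\"atischen Linien in Mannigfaltigkeiten negativer Kr\"ummung}, Ber. Verh. S\"achs. Akad. Wiss. Leipzig 91 (1939), 261--304.

\bibitem{Knapp} A. W. Knapp, \emph{Lie groups beyond an introduction}, second edition, Progr. Math. 140, Birkh\"auser, 2002.

\bibitem{OS} H. Oh and N. Shah, \emph{Equidistribution and counting for orbits of geometrically finite hyperbolic groups}, J. Amer. Math. Soc. 26 (2013), 511--562.

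\bibitem{OW} H. Oh and D. Winter, \emph{Uniform exponential mixing and resonance free regions for convex cocompact congruence subgroups of $\mathrm{SL}_2(\mathbb Z)$}, J. Amer. Math. Soc. 29 (2016), 1069--1115.

\bibitem{Quint} J.-F. Quint, \emph{Mesures de Patterson-Sullivan en rang sup\'erieur}, Geom. Funct. Anal. 12 (2002), 776--809.

\bibitem{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\end{thebibliography}

\end{document}
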